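# Metric regimes of cluster dynamics on the Sierpinski gasket: rigorous asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the metric observables of Ising cluster dynamics on the Sierpinski gasket depend on the generation $g$, the volume $N$ and the temperature $T$. They had previously been simulated for $g\le6$. We prove that the ratio of the mean Rohlin and Hamming distances is $\ln3\cdot\min(g,e^{4/T}/4)$, with a logarithmic error, uniformly in size and temperature. It therefore changes regime at the apparent magnetic transition $T_1=4/\ln(4g)$. The amplification ratio has a peak at $T\sim8/\ln N$, whose limiting profile we compute. It tends to one at $T_1$ and diverges above $2T_1$. The global maximum of the Rohlin variance is asymptotic to $T_1$. Thus the correspondence between metric peaks and thermodynamic temperatures seen on small gaskets is replaced by a different one on large gaskets.

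*Keywords*: Dynamical processes (Theory), Classical phase transitions (Theory), Rigorous results in statistical mechanics

## 1. Introduction

Spin systems on fractals can remain far from their thermodynamic limit even at very large sizes. The Sierpinski gasket (SG) is the standard example. Exact decimation shows that its Ising model does not order at any positive temperature [1], and its mixing properties and partition function zeros are well understood [2,3]. Yet a finite gasket looks magnetized below $T_1=4/\ln(4g)$, a temperature that vanishes only as $1/\ln\ln N$. The specific heat peaks separately, at $T_2\approx2$ [4,5].

The motion of spin clusters can be measured by the Rohlin distance between successive cluster partitions, and by the amplification of this distance when common factors are removed [6]. These tools were first applied numerically to regular lattices [7]. Agliari, Casartelli and Vivo [8] extended them to graphs and simulated gaskets with $g=4,5,6$. They found an amplification peak at $T_I\approx1.3$ and a peak of the Rohlin variance at $T_{II}\approx2$, and identified these temperatures with $T_1$ and $T_2$.

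We know of no analytical treatment of these observables. The closest rigorous work concerns independent percolation: connection probabilities on the SG [9], and pivotal edges and noise sensitivity on hierarchical lattices [10]. We use recursions of the same kind. The added difficulties are that the spins are dependent and that the Rohlin distance is nonlocal, since one flip can split an arbitrarily large cluster.

In this work we determine the metric regimes for the dynamics of [8] at arbitrarily large sizes. The metric does detect $T_1$, through the ratio of the two distances and through the Rohlin variance. The amplification peak belongs to a separate scale, at which the whole gasket contains about one reversed spin.

Sections 2–4 define the model, the dynamics and the observables. Section 5 states the results and Section 6 gives conclusions. The proofs are in the appendices.

## 2. The Ising model on the gasket

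Let $\mathbf G_0$ be a triangle, and build $\mathbf G_g$ by gluing three copies of $\mathbf G_{g-1}$ at their corners. We take $g\ge3$. There are $N=3(3^g+1)/2$ sites and $2N-3$ links.

The gasket consists of $3^{g-k}$ copies of $\mathbf G_k$, called *$k$-cells*, whose corners form a set $V_k$. By a *triangle* we mean a 0-cell. A $(k+1)$-cell has three *children*, which are *siblings* and meet at its three *midpoints*.

A cell is *aligned* if its corner spins agree, and *broken* otherwise. A corner differing from the other two is a *minority* corner, and all other corners are *majority* corners. A broken triangle is a *defect*. With unit coupling, the Gibbs measure is

$$\mu(s)\propto x^{-D(s)},\qquad x=e^{4/T},$$

where $D(s)$ counts defects.

We write $s^v$ for $s$ flipped at $v$, and $C_v(s)$ for the cluster of $v$. Brackets denote equilibrium averages. The positive constants $c,C$ never depend on $g$ or $T$, and $\asymp$ means equality up to such constants.

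### 2.1 Decimation

Given the spins on $V_k$, the interiors of the $k$-cells are independent. The spins on $V_k$ form an Ising model with weight $1/x_k$ per broken $k$-cell. The eight midpoint patterns of a $(k+1)$-cell have the following weights. In the *ground pattern*, all midpoints carry the majority spin.

| Cell | Ground pattern | Other patterns |
|---|---|---|
| aligned | $1$ | three of weight $x_k^{-2}$ (one midpoint reversed), four of weight $x_k^{-3}$ |
| broken | $x_k^{-1}$ | four of weight $x_k^{-2}$, three of weight $x_k^{-3}$ |

The ratio of the row sums gives the known recursion [1]

$$x_0=x,\qquad x_{k+1}=x_k-4+\frac{16}{x_k+3}=1+\frac{(x_k-1)^2}{x_k+3}.\tag{1}$$

Given its corners, a cell has a unique configuration with fewest defects. In this *ground state*, all interior sites carry the majority spin. Any other configuration of an aligned cell has at least two defects.

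A site is *isolated* if its cluster is a singleton. Let $I(s)$ be the set of isolated sites and $Y=|I|$. Isolated sites are never adjacent. Flipping one removes two defects, or one defect at a corner of the gasket. Hence

$$\langle Y\rangle\le3\kappa,\qquad\langle Y^2\rangle\le3\kappa+9\kappa^2,\qquad\kappa:=Nx^{-2}+x^{-1}.\tag{2}$$

## 3. The microcanonical dynamics

We use the rule of [8,11]. Each link carries kinetic energy, counted in quanta of size 4. In equilibrium the numbers $n$ of quanta are independent of each other and of the spins, with law proportional to $x^{-n}$.

A *move* selects a uniform link and a uniform subset of its two ends. Those spins are flipped if the link can supply or absorb the change in $D$. A fixed set of perimeter links may act as thermostats, whose energy is redrawn whenever they are selected. A *sweep* consists of $N$ moves, and $\mathbf a,\mathbf b$ are the equilibrium configurations before and after a sweep.

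Each move is an energy-preserving involution. Thus any fixed sequence of moves preserves equilibrium, and $(\mathbf a,\mathbf b)$ has the same law as $(\mathbf b,\mathbf a)$. We use three further facts.

- **(D1)** A move proposing $s\to s'$ realizes this transition with probability $\min(\mu(s),\mu(s'))$.
- **(D2)** Take a set of boundedly many links, comprising at most half of all links. With probability at least $c$, a sweep contains one prescribed move on this set and no other move on it.
- **(D3)** Suppose an event involves only the initial state and the moves on a fraction $p\le1/2$ of the links. Its probability is at most $C$ times its probability in a sweep of Poisson$(N)$ moves, in which disjoint sets of links receive independent moves.

The last fact holds because the likelihood ratio for $j$ such moves is $P(\mathrm{Poi}(N-Np)=N-j)/P(\mathrm{Poi}(N)=N)\le C$.

## 4. Metrization

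Let $\alpha,\beta$ be the cluster partitions of $\mathbf a,\mathbf b$, and let $A_v,B_v$ be their atoms containing $v$. The entropy is $H(\alpha)=N^{-1}\sum_v\ln(N/|A_v|)$. The Hamming distance $d_H$ is the fraction of sites where $\mathbf a$ and $\mathbf b$ differ. The Rohlin distance, also called variation of information [12], is the metric $d_R=2H(\alpha\vee\beta)-H(\alpha)-H(\beta)$. Equivalently,

$$\Delta(\alpha,\beta):=Nd_R=\sum_v\ln\frac{|A_v||B_v|}{|A_v\cap B_v|^2}.\tag{3}$$

Put $\varphi(m)=m\ln m$. Splitting an atom into pieces of sizes $m,m'$ costs

$$e(m,m'):=\varphi(m+m')-\varphi(m)-\varphi(m')\le m\Big(1+\ln\frac{m+m'}m\Big).\tag{4}$$

The function $e$ is increasing in both arguments and homogeneous of degree one.

The reduction of [8, Proposition 1] merges into one set $U_\alpha$ all atoms of $\alpha$ that are unions of atoms of $\beta$, and does the same with the roles exchanged. Let $\hat d_R$ be the distance between the reduced partitions. We study the amplification ratio of the averages,

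$$\mathcal A=\langle\hat d_R\rangle/\langle d_R\rangle.$$

Let $W$ be the union of the common atoms, and put $M_\alpha=U_\alpha\setminus W$. Reduction increases the summand in (3) by $\ln(|U_\alpha|/|A_v|)$ on $M_\alpha$, by the symmetric amount on $M_\beta$, and by $\ln(|U_\alpha||U_\beta|/|W|^2)$ on $W$. Other summands are unchanged. Therefore

$$N(\hat d_R-d_R)=\Gamma_\alpha+\Gamma_\beta,\qquad\Gamma_\alpha=\sum_{v\in M_\alpha}\ln\frac{|U_\alpha|}{|A_v|}+|W|\ln\frac{|U_\alpha|}{|W|}.\tag{5}$$

The set $M_\alpha$ contains no isolated site, and

$$\Gamma_\alpha\le\sum_{v\in M_\alpha}\Big(1+\ln\frac N{|A_v|}\Big),\qquad\Gamma_\alpha\le NH(\alpha).\tag{6}$$

## 5. Results

Put $\Lambda=\ln3\cdot\min(g,x/4)$. The two branches meet exactly at $T_1=4/\ln(4g)$.

**Theorem 1 (distances).** For all $g\ge3$ and $T>0$,

$$\left|\frac{\langle d_R\rangle}{\langle d_H\rangle}-\Lambda\right|\le C\ln(2+\Lambda).$$

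Moreover, $\langle d_H\rangle\asymp\kappa/N$ and $\langle d_R\rangle\asymp\Lambda\kappa/N$.

**Theorem 2 (amplification).** Let $g$ be sufficiently large.

(i) If $N\ge x^6$, then

$$c\,\frac{\ln N}{x\Lambda}\le\mathcal A-1\le C(1+\ln x)^3\,\frac{\ln N}{x\Lambda}.$$

(ii) If $N\le x^6$, then $\mathcal A\le C$. If $g\to\infty$ in this range and $Ne^{-8/T}\to\lambda\in(0,\infty]$, then

$$\mathcal A\to F(\lambda)=1+\frac r{1-r}\,e^{-(1-r)\lambda}\big(1-e^{-q\lambda}\big),\qquad F(\infty)=1.$$

Here $q=\frac23(1-e^{-3/4})$, and $r\in(0.39,0.42)$ is the return probability defined in Appendix C.3.

**Theorem 3 (fluctuations).** For sufficiently large $g$, the maximum of $\operatorname{Var}d_R$ over $T$ is at least $c/g^2$. Every maximizing temperature satisfies $g\le e^{4/T}\le Cg\ln g$, so that $T/T_1\to1$. For $e^{4/T}\le g$, the variance is at most $CN^{-c}$.

On large gaskets, the regimes are therefore as follows.

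- **For $T\sim8/\ln N$**, there are finitely many reversed spins. The amplification has a local peak of height about $1.1$ at
$$T=\frac8{\ln(N/\lambda_*)+o(1)},\qquad\lambda_*=\frac1q\ln\Big(1+\frac q{1-r}\Big)\approx1.3.$$
- **For $1/\ln N\ll T<T_1$**, each changed spin contributes about $\ln N$ to $Nd_R$, and $\mathcal A\to1$.
- **For $T\sim T_1$**, the ratio $\langle d_R\rangle/\langle d_H\rangle$ leaves its plateau. Single flips can merge macroscopic clusters, and the variance is largest. The amplification still tends to one. So does the instantaneous ratio $\hat d_R/d_R$, in probability (Appendix C.2).
- **For $T=\theta T_1$ with $\theta>1$**, the distances have different activation energies: $\langle d_R\rangle\asymp e^{-4/T}$ and $\langle d_H\rangle\asymp e^{-8/T}$. The amplification tends to one if $\theta<2$ and to infinity if $\theta>2$.
- **For fixed $T$**, we have $\mathcal A-1$ of order $\ln N$. This is the largest possible order, and it occurs only at temperatures bounded away from zero.

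At $N=366$, the formula for the local peak gives $T\approx1.4$, while $T_1\approx1.335$. This suggests why the two scales were not separated in [8].

## 6. Conclusions and perspectives

The Rohlin distance per changed spin measures the logarithm of the cluster volume. This gives a proof of the observation in [8] that the cluster metric detects the apparent magnetic transition. The identification of the two peaks, however, does not persist with size. The amplification has no peak of nonvanishing height at $T_1$, and the global maximum of the variance moves to $T_1$ instead of staying near $T_2$.

Our constants are not optimized, so the comparison at $N=366$ is only indicative. We do not exclude a small local maximum of the variance near $T_2$, and we do not locate the global maximum of $\mathcal A$ precisely. Extensions to other finitely ramified graphs and to systems carrying a heat flow remain open.

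## Appendix A. Technical remarks on clusters

### A.1 Connections inside a cell

Fix a sufficiently large constant $X\ge1100$. Let $k_*$ be the first $k$ with $x_k<X$, and put $L=\min(g,k_*)$ and $\ell=L\ln3$. "Large $x$" means larger than a constant chosen after $X$.

For $k<k_*$, equation (1) gives $3\le x_k-x_{k+1}\le4$. Hence

$$x_k\ge k_*-k,\qquad\sum_{j\le k}x_j^{-2}\le\frac C{x_k},\qquad S_k:=\sum_{j\le k}x_j^{-3}\le\frac C{x_k^2}.$$

Summing (1) gives $(x-X)/4\le k_*\le x/4+C\ln(2+x)$. Thus

$$|\ell-\Lambda|\le C\ln(2+\Lambda).\tag{A1}$$

Two corners of a cell are *joined* if a path of equal spins connects them inside it. A cell is

- *crossed* if some two corners are joined;
- *faithful* if all its corners of equal spin are joined;
- *solid* if it is aligned and faithful.

A cell of positive level is *regular* if its children are faithful and either it has the ground pattern, or it is aligned with exactly one midpoint reversed. Otherwise it is *irregular*. Inspection of these patterns gives two properties of a regular cell.

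- **(R1)** Its majority corners and those of its children are all connected inside it by equal spins.
- **(R2)** A corner is minority in the cell exactly when it is minority in the child containing it. A midpoint is minority in both its children or in neither.

Let $\rho_j$ be the expected fraction of broken $j$-cells, and $p_j$ that of irregular $(j+1)$-cells.

**Proposition 1.** For $j<k\le L$,

$$\rho_j\le2^{j-k}\rho_k+11x_j^{-2},\qquad p_j\le C\big(S_j+2^{j-k}\rho_k/x_j\big).$$

Both bounds hold inside each $k$-cell conditionally on $V_k$, with $\rho_k$ replaced by 1.

*Proof.* Let $\varepsilon_j$ and $\zeta_j$ be the probabilities that an aligned, respectively broken, $j$-cell is unfaithful. Let $\eta_j$ be the probability that a given corner of an aligned cell is *cut off*, meaning joined to neither other corner. Then $\varepsilon_j\le3\eta_j$ and $\eta_0=\zeta_0=0$.

In the aligned ground pattern, a corner is cut off only if it is cut off in its child or two children are unfaithful. With one midpoint reversed, some child must be unfaithful, by (R1). In the broken ground pattern, the cell is faithful if its two aligned children are. Hence

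$$\eta_{j+1}\le\eta_j+3\varepsilon_j^2+3x_j^{-2}(\varepsilon_j+2\zeta_j)+4x_j^{-3},\qquad\zeta_{j+1}\le2\varepsilon_j+4/x_j.$$

Since $\sum_{i<j}x_i^{-3}\le1/(6x_j^2)$, induction gives

$$\eta_j\le35\sum_{i<j}x_i^{-3},\qquad\varepsilon_j\le18x_j^{-2},\qquad\zeta_j\le5/x_j.\tag{A2}$$

A $(j+1)$-cell is therefore irregular with probability at most $CS_j$ if aligned, and at most $C/x_j$ if broken. The table also gives $\rho_j\le\rho_{j+1}/2+4x_j^{-2}$. Downward induction, using $x_{j+1}\ge0.9x_j$, proves the bound on $\rho_j$. The bound on $p_j$ follows. ∎

Let $n_j$ be the number of irregular $j$-cells, and define

$$\Xi_k=\sum_{j<k}3^j(k-j)\,n_{j+1}.$$

Proposition 1 gives, also conditionally on $V_k$,

$$\langle\Xi_k\rangle\le CN\ln(2+k)\qquad(k\le L).\tag{A3}$$

For large $x$, apply the proposition at level $\min(g,\lfloor x/8\rfloor)$, noting that $\rho_g=3/(x_g+3)$. For $j<\min(g,x/16)$ we obtain $p_j\le C[(j+1)x^{-3}+2^{j-g}x^{-2}]$. Consequently,

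$$\langle\Xi_k\rangle\le CN\big(k^3x^{-3}+2^{k-g}x^{-2}\big)\qquad(k\le\min(g,x/16)),\tag{A4}$$

$$\Big\langle\sum_jn_j\Big\rangle\le CNx^{-2}\big(x^{-1}+2^{-g}\big).\tag{A5}$$

In (A5) we used that there are at most $CN3^{-x/16}$ cells above level $x/16$.

### A.2 Cluster volumes

**Proposition 2.** For every configuration and every $k\le g$,

$$\sum_{v\notin I}\ln_+\frac{3^k}{|C_v|}\le C\Xi_k,\qquad NH(\alpha)\le Y(1+\ln N)+C\Xi_g.$$

*Proof.* In the tree of subcells of a $k$-cell, cut the edges from each irregular cell to its children. This partitions the $3^k$ triangles into classes $\tau(t)$. By (R1), the majority corners of a class lie in one cluster, which has at least $|\tau(t)|$ sites.

The partition into classes is the join of the two-atom partitions defined by the detached subcells. By (4), a detached $j$-cell contributes at most $C3^j(k-j)$ to the unnormalized entropy. Subadditivity gives $\sum_t\ln(3^k/|\tau(t)|)\le C\Xi_k$. Every non-isolated site is a majority corner of some triangle, which proves the first bound.

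For the second, assign each non-isolated site to one such triangle. Take the two-atom partitions defined by each isolated site and by the sites assigned to each detached cell. Their join refines $\alpha$, and subadditivity applies again. ∎

For an $i$-cell $Q$, let $Z_Q$ be the least $k\ge\max(i,L)$ such that no $k$-cell adjacent to the $k$-cell containing $Q$ is crossed. This variable does not depend on the interior of $Q$. Every cluster meeting $Q$ has at most $C3^{Z_Q}$ sites.

**Proposition 3.** Let $\theta_k$ be the largest crossing probability of a $k$-cell, given its corners. Then

$$\theta_{k_*+t}\le Ce^{-ct},\qquad P\big(Z_Q>\max(i,L)+t\big)\le Ce^{-ct}.$$

*Proof.* Consider the nested subcells at a corner. If the other two corners of one of them both have the opposite spin, that corner is cut off. At each level $j\ge k_*$ this has conditional probability at least $c$, given $V_{j+1}$. This proves the first bound, and a union bound gives the second. ∎

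### A.3 Splitting of clusters

A 2-cell $K$ has an interior $K^\circ$ of 12 sites. The cost of deleting it is

$$R_K(s)=\sum_{\text{clusters }B}\Big[\varphi(|B\setminus K^\circ|)-\sum_{\text{components }P\text{ of }B\setminus K^\circ}\varphi(|P|)\Big].$$

**Proposition 4.** For large $x$, we have $\sum_K\langle R_K\rangle\le CN\ln(2+L)$.

*Proof.* Call $K$ *pivotal* in a cell $Q\supseteq K$ if deleting $K^\circ$ changes which corners of $Q$ are joined. Let $n(Q)$ count the pivotal 2-cells. Let $m_k$ be its largest conditional mean at level $k$, given the corners. We first show that

$$m_k\le C,\qquad\sum_{k=L}^gm_k\le C.\tag{A6}$$

Let $u_k$ be the mean number of 2-cells whose deletion newly cuts off a given corner of an aligned $k$-cell. Let $b_k$ be the mean of $n(Q)$ for a broken cell. Then $m_k\le\max(3u_k,b_k)$ and $u_2,b_2\le1$.

A 2-cell pivotal in a parent is pivotal in its own child. Suppose the parent has the ground pattern and both siblings of that child are solid. If the parent is aligned, the 2-cell can cut off a corner only by cutting it off in the child at that corner. If the parent is broken, a 2-cell in the broken child cannot be pivotal. Conditional independence of the children and (A2) therefore give, for $k<k_*$,

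$$u_{k+1}\le u_k+Cx_k^{-2}m_k,\qquad b_{k+1}\le6u_k+Cx_k^{-1}m_k.$$

These constants do not depend on $X$. For $X$ large, induction yields $u_k\le2$ and $m_k\le13$ up to level $k_*$.

At any level, pivotality in a parent requires a crossed sibling. Thus $m_{k+1}\le6\theta_km_k$, and Proposition 3 completes (A6).

Now let $K_i$ be the $i$-cell containing $K$, and suppose that deleting $K^\circ$ splits a cluster $B$. Each piece contains a corner of $K$. Define its *height* as the largest $i$ for which it contains a corner of $K_i$. A piece of height $i<g$ lies in $K_{i+1}$, so every piece of height $i$ has at most $C3^i$ sites.

Set aside one piece of maximal height. The contribution of $B$ to $R_K$ is at most $\sum_P|P|(1+\ln(|B|/|P|))$, summed over the at most two other pieces.

Let such a piece have height $i$. Both it and the piece set aside contain corners of $K_i$, so $K$ is pivotal in $K_i$. If $i<g$, some sibling of $K_i$ is not solid, since otherwise the piece would reach a corner of $K_{i+1}$. Let $\mathcal B_Q$ be the event that $Q$ is the whole gasket or has a non-solid sibling. Since $m(1+\ln(M/m))$ increases for $m\le M$,

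$$\sum_KR_K\le C\sum_{i=2}^g3^i\sum_{i\text{-cells }Q}n(Q)\,(1+Z_Q-i)\,\mathbf 1_{\mathcal B_Q}.$$

Conditioning outside the interior of $Q$ bounds the mean of $n(Q)$ by $m_i$. The levels $i\ge L$ then contribute at most $CN$, by (A6) and Proposition 3.

For $i<L$, the average of $P(\mathcal B_Q)$ is at most $2(\rho_i+\varepsilon_i)\le C(L-i)^{-2}$. Proposition 3 also gives

$$\langle(1+Z_Q-i)\mathbf 1_{\mathcal B_Q}\rangle\le3(L-i)P(\mathcal B_Q)+Ce^{-c(L-i)}.$$

These levels contribute at most $CN\ln(2+L)$. ∎

## Appendix B. Proof of Theorem 1

By Griffiths' inequality, a site agrees with all its neighbours with probability at least $1/16$. So $v$ is isolated with probability at least $x^{-\deg(v)/2}/16$. By (D2), with probability at least $c$ it then flips while its neighbours stay fixed. This gives

$$N\langle d_H\rangle\ge c\kappa,\qquad N\langle d_R\rangle\ge c\kappa.\tag{B1}$$

For bounded $x$, Proposition 3 and (3) give $\langle d_R\rangle\le C$, and the theorem follows. From now on $x$ is large.

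### B.1 Single flips

For adjacent $u,v$, inspection of their common triangle shows that

$$D(s^u)+D(s^v)\le D(s)+D(s^{uv})+1.$$

Every double flip can therefore be split into two single flips, through a configuration of weight at least $\min(\mu(s),\mu(s^{uv}))$. A sweep becomes a path of single flips. By (D1), the expected number of its steps $s\to s^v$ is at most $Cw(s,v)$, where

$$w(s,v)=\min(\mu(s),\mu(s^v)).$$

Call a flip *simple* if all neighbours of $v$ agree. Such a flip changes the isolation of $v$ and of no other site. Call a flip *exceptional* if it is not simple, or if $v$ is adjacent, in $s$ or $s^v$, to a cluster of between 2 and 12 sites. Let $z_v(s)$ be the logarithm of the size of the largest cluster within distance 2 of $v$.

**Proposition 5.**

$$\sum_{(s,v)\text{ exceptional}}w(s,v)\,\big[1+\ell+z_v(s)+z_v(s^v)\big]\le CNx^{-2}.$$

*Proof.* Call a site of degree four *rough* if it is minority in exactly one of its triangles. By (R2), it is a corner or midpoint of an irregular cell.

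If a flip is not simple, then $v$ or a neighbour is rough in $s$ or $s^v$. Indeed, if each triangle at $v$ contains two agreeing neighbours, then $v$ is rough. Otherwise two neighbours in one triangle disagree, and one of them has degree four. The flip changes whether that neighbour is minority in this triangle, but not in its other triangle.

By Proposition 2, at most $C\Xi_3$ sites lie in clusters of size between 2 and 12. Hence (A5) bounds the total weight of exceptional flips by $CNx^{-2}(x^{-1}+2^{-g})$.

Truncate the bracket at $C\min(g,x)$. The truncated part contributes at most $CNx^{-2}$. The excess vanishes if $g\le x$, and otherwise contributes at most $CNe^{-cx}$ by Proposition 3. ∎

The simple flips have total weight at most $2\langle Y\rangle$. Together with (B1), this proves $N\langle d_H\rangle\asymp\kappa$.

Removing $v$ splits its cluster into at most two pieces. Put $P_v(s)=e(m,m')$ if there are two, of sizes $m,m'$, and $P_v(s)=0$ otherwise.

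**Proposition 6.** $\sum_{s,v}w(s,v)P_v(s)\le CNx^{-2}\ln(2+L)$.

*Proof.* If one piece lies in the interior of a 2-cell, the flip is exceptional and $P_v\le C(1+z_v)$. Proposition 5 covers these terms.

In every other case we construct a 2-cell $K\ni v$ and a configuration $s^*$ with $w(s,v)\le x^{-2}\mu(s^*)$. To *reset* a cell means to put its interior in the ground state.

*Case 1: $v\in K^\circ$.* Two corners of $K$ are joined in $s$ but not in $s^v$. Let $s^*$ be obtained by resetting $K$. If $K$ is aligned, it has at least two defects in $s^v$.

If $K$ is broken, the patterns of Section 2.1 leave only one unfaithful configuration with at most two defects. In it, all interior spins are opposite to the two equal corners. A single flip cannot join those corners, so $s^v$ has at least three defects in $K$. In both situations, $s^*$ has at least two defects fewer than $s^v$.

*Case 2: $v$ is a common corner of two 2-cells $K,K'$.* In $s$, the site $v$ is joined to another corner in each of them. If one of them is unfaithful, name it $K$. It must be aligned, and resetting it removes at least two defects from $s$.

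If both are faithful, reset both. This does not change which corners are joined. In each cell, either the triangle at $v$ is aligned in $s$, and the flip creates a defect, or it is a defect, which survives the flip and shows that the cell is not in its ground state. So $s^v$ has at least one defect more than $s^*$ in each cell.

In all cases, remove the reset interiors from the two pieces. What remains of each is nonempty and contains at least $1/25$ of its sites. The two remainders lie in one cluster of $s^*$ and are separated when $K^\circ$ is deleted. Thus $P_v(s)\le25R_K(s^*)$.

The map $(s,v)\mapsto(s^*,K)$ has bounded multiplicity, so Proposition 4 finishes the proof. ∎

### B.2 Removing the isolated sites

Fix a neighbour for each site. Let $\tilde\alpha(s)$ be the partition obtained by attaching each isolated site to the cluster of its fixed neighbour. Denote its atoms by $\tilde C_v(s)$. Attachment enlarges a cluster by a factor of at most 5.

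For a simple flip,

$$\Delta(\tilde\alpha(s),\tilde\alpha(s^v))\le5P_v(s)+5P_v(s^v).$$

For any other flip, the same bound holds after $v$ and its neighbours are omitted, by comparing both partitions with the clusters of the graph without $v$. Restoring these sites adds at most $C(1+z_v(s)+z_v(s^v))$.

Write $\tilde\alpha,\tilde\beta$ for these partitions at the two ends of the sweep. The triangle inequality along the path, with Propositions 5 and 6, gives

$$\langle\Delta(\tilde\alpha,\tilde\beta)\rangle\le C\kappa\ln(2+L).\tag{B2}$$

Next put $\mathcal E(s)=\sum_{v\in I(s)}\big(1+\big|\ln|\tilde C_v(s)|-\ell\big|\big)$. If $v\in I(s)$, then $\ln|\tilde C_v(s)|$ and $\ln|C_v(s^v)|$ differ by at most $C+P_v(s^v)$. Changing variables from $s$ to $s^v$ and using Proposition 6, we obtain

$$\langle\mathcal E\rangle\le C\kappa\ln(2+L)+\sum_vx^{-\deg(v)/2}\Big\langle\big|\ln|C_v|-\ell\big|\,\mathbf 1_{v\notin I}\Big\rangle.$$

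The positive part of $\ln|C_v|-\ell$ has bounded mean by Proposition 3. For sites of degree four, Proposition 2 and (A3) bound the sum of the negative parts.

It remains to treat the negative parts at the three gasket corners. If $N\ge x^2$, they contribute at most $3\ell/x\le C\kappa$. If $N<x^2$, then $L=g$ and (A4) gives $\langle\Xi_g\rangle\le C$, so they contribute at most $C/x$. Hence

$$\langle\mathcal E\rangle\le C\kappa\ln(2+L).\tag{B3}$$

Turning $j$ sites of an atom of size $m$ into singletons increases $NH$ by an amount between $j\ln m$ and $j(1+\ln m)$. The partitions $\alpha$, $\beta$ and $\alpha\vee\beta$ arise in this way from $\tilde\alpha$, $\tilde\beta$ and $\tilde\alpha\vee\tilde\beta$. With $J=I(\mathbf a)\cup I(\mathbf b)$, it follows that

$$\Delta(\alpha,\beta)=\Delta(\tilde\alpha,\tilde\beta)+2\sum_{v\in J}\ln|\tilde A_v\cap\tilde B_v|-\sum_{v\in I(\mathbf a)}\ln|\tilde A_v|-\sum_{v\in I(\mathbf b)}\ln|\tilde B_v|+O(|J|).$$

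Replace the intersection by $\tilde A_v$ on $I(\mathbf a)$ and by $\tilde B_v$ on the rest of $J$. By (3), this costs at most $2\Delta(\tilde\alpha,\tilde\beta)$. Then replace each logarithm by $\ell$. Equations (B2) and (B3) give

$$\Big\langle\Big|\,Nd_R-\ell\,|I(\mathbf a)\triangle I(\mathbf b)|\,\Big|\Big\rangle\le C\kappa\ln(2+L).\tag{B4}$$

Finally, if no non-simple flip occurs at or next to a site, its isolation changes exactly when its spin does. By Proposition 5, (B4) therefore also holds with $Nd_H$ in place of $|I(\mathbf a)\triangle I(\mathbf b)|$. Together with (A1) and (B1), this proves Theorem 1. ∎

## Appendix C. Proof of Theorem 2

### C.1 Large clusters are rarely decomposed exactly

**Proposition 7.** For large $x$ and $n\ge2$,

$$P(v\in M_\alpha,\ |A_v|\ge n)\le Ce^{-cn/x^2}.$$

*Proof.* In each 1-cell, mark the midpoint opposite the minority corner, or a fixed midpoint if the cell is aligned. Call the cell *smooth* if its other two midpoints carry the majority spin. Given $V_1$, cells are smooth independently, with probability at least $1-4/x$.

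Condition on all spins except the marked ones in smooth cells. Each of those sites is then isolated independently with probability $1/(1+x^2)$. Its four neighbours form a path of equal spins, so its value does not affect other connections.

Give all these marked sites the majority spin, and consider the 1-cells in which the cluster of $v$ has a link. They form a connected set, of size at least $n/6$ if $|A_v|\ge n$.

There are at most $C^j$ connected sets of $j$ cells at $v$. For each, the probability that at least half its cells are not smooth is at most $2^j(4/x)^{j/2}$. So, outside an event of probability $Ce^{-cn}$, our set contains at least $n/12$ smooth cells.

Select $\lfloor cn\rfloor$ of them whose sets of incident links are disjoint and together comprise at most half of all links. For each, consider the event that the marked site is isolated and that the only move touching the cell flips that site alone. If this happens, an atom of $\beta$ meets both $A_v$ and its complement, so $v\notin M_\alpha$.

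In a Poisson sweep these events are independent, each with probability at least $c/x^2$. Now apply (D3). ∎

### C.2 The range $N\ge x^6$

Here Theorem 1 gives $\langle d_R\rangle\asymp\Lambda x^{-2}$.

*Upper bound.* For bounded $x$, the bound follows from (6). For large $x$, choose $k$ with $x^3\le3^k<3x^3$. By Proposition 2, at most $C\Xi_k$ non-isolated sites lie in clusters smaller than $3^k/2$. Equation (A4) and Proposition 7 give $\langle|M_\alpha|\rangle\le CNx^{-3}\ln^3x$. Inserting this in (6) proves the bound.

*Lower bound.* Take the least $k$ with $3^k\ge27x^2$. For large $g$, at least half of the $k$-cells contain no perimeter link. Let $Q$ be one of them.

Its corners agree with probability at least $1/4$. Given this, it is in its ground state with probability

$$\prod_{j<k}(1+3x_j^{-2}+4x_j^{-3})^{-3^{k-1-j}}\ge c,$$

because $x_j\ge cx$ for $j<k$.

Now reverse the entire interior except for one site at distance at least 2 from the corners. This creates five defects, and there are at least $c3^k$ choices of the site. These configurations therefore have total probability at least $cx^{-3}$.

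The mean number of links in $Q$ with at least two quanta is bounded. So this number is at most a constant with probability at least $1/2$. By (D2), at a further constant cost, we may exclude all moves on these links and on links within distance 2 of the corners or of the chosen site, except for one flip of that site. Every other proposed flip in $Q$ needs at least two quanta and is rejected.

The interior of $Q$ is then one atom of $\beta$ and a union of at least two atoms of $\alpha$. The number $J$ of cells with this outcome satisfies $\langle J\rangle\ge cNx^{-5}\ge cN^{1/6}$. By (5), $\Gamma_\beta\ge3^kJ\ln J$. Jensen's inequality gives $\langle\Gamma_\beta\rangle\ge cNx^{-3}\ln N$, which completes (i).

*The instantaneous ratio.* Let $T/T_1\to1$. Apply the last step of Proposition 7 to $cN$ smooth cells, counting the successes. This shows that $d_H\ge cx^{-2}$ with probability tending to one. By the Hamming form of (B4), $d_R\ge c\langle d_R\rangle$ with probability tending to one. Since $\mathcal A\to1$, Markov's inequality gives $\hat d_R/d_R\to1$ in probability.

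### C.3 The range $N\le x^6$

Here $\Lambda\sim\ln N$, and (A4) gives $\langle\Xi_g\rangle\le C\kappa$. Reduction only coarsens partitions, so Proposition 2 gives

$$Nd_R\le N\hat d_R\le\sum_{s=\mathbf a,\mathbf b}\big[Y(s)(1+\ln N)+C\Xi_g(s)\big].\tag{C1}$$

In particular, $\mathcal A\le C$.

*The case $\lambda=\infty$.* Suppose $M_\alpha$ contains no atom larger than $N/2$. Then (6) and Proposition 2 give

$$\Gamma_\alpha\le C\big(NH(\alpha)-Y\ln N\big)\le C(Y+\Xi_g).$$

By Proposition 7, the complementary event has probability at most $Ce^{-cN/x^2}=o(1)$. On it, use $\Gamma_\alpha\le NH(\alpha)$, Proposition 2, (2) and the Cauchy–Schwarz inequality. Altogether $\langle\Gamma_\alpha\rangle=o(\kappa\ln N)$, so $\mathcal A\to1$.

*The case $\lambda<\infty$.* We use a Poisson limit for rare excitations, a standard device for Ising models [13]. In what follows, all statements hold with probability tending to one.

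By (A5), all cells are regular. By (R1) and (R2), the configuration then consists of one large cluster and isolated sites, none of them at a gasket corner. A configuration with $j$ such sites has weight $x^{-2j}$. No link has more than two quanta.

Call the isolated sites and the links with two quanta *excitations*. Up to a vanishing error in total variation, they occupy sites and links independently with probability $x^{-2}$. Their numbers tend to Poisson variables of means $\lambda$ and $2\lambda$.

A ball of radius $\ln N$ has $O(\ln^2N)$ sites. Hence no excitation lies within this distance of another one, of the perimeter, or of a link with one quantum. Away from excitations, a flip needs two quanta from a thermostat or one quantum at a gasket corner. This has probability $O(2^gx^{-2}+x^{-1})=o(1)$.

Counting defects shows that a solitary excitation has only these transitions:

- from a site to one of its four neighbours or to one of its four links;
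- from a link to one of its two ends.

Each transition is caused by one specific move, whose rate per sweep tends to $1/8$. The number of jumps is bounded in probability, and distinct excitations use disjoint moves. They therefore become independent continuous-time walks, with rate $1/8$ for each transition.

A walk passes from sites to links at rate $1/2$, and back at rate $1/4$. After unit time, a site excitation is on a link with probability $q=\frac23(1-e^{-3/4})$. A link excitation is on a site with probability $q/2$.

Let $r$ be the probability of being at the starting site after unit time, averaged over sites, in the limit $g\to\infty$. The limit exists because all $k$-cells are isomorphic and the fraction of sites near their corners vanishes as $k\to\infty$. Paths with zero or two jumps contribute

$$e^{-1}\Big[1+\frac1{32}+\frac1{16}\int_0^1(1-t)e^{3t/4}dt\Big]=0.394\ldots$$

Longer paths contribute at most $e^{-1/4}\sum_{n\ge3}1/(8\,n!)<0.022$. Thus $0.39<r<0.42$.

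Let $n_0,n_h,n_-,n_+$ count the isolated spins that persist at their site, hop elsewhere, disappear and appear. They converge to independent Poisson variables with means $\lambda r$, $\lambda(1-r-q)$, $\lambda q$ and $\lambda q$. By (3),

$$Nd_R/\ln N=n_-+n_++2n_h+o(1).$$

The large atom of $\alpha$ lies in $M_\alpha$ exactly when $n_h=n_-=0<n_+$. In that case (5) gives $\Gamma_\alpha/\ln N=n_0+o(1)$. Otherwise $\Gamma_\alpha=0$.

By (C1), (2) and $\langle\Xi_g\rangle\le C$, these variables are uniformly integrable. Therefore

$$\frac{N\langle d_R\rangle}{\ln N}\to2\lambda(1-r),\qquad\frac{\langle\Gamma_\alpha+\Gamma_\beta\rangle}{\ln N}\to2\lambda r\,e^{-(1-r)\lambda}(1-e^{-q\lambda}).$$

Their quotient is $F(\lambda)-1$. ∎

## Appendix D. Proof of Theorem 3

### D.1 A temperature with large variance

Choose $x$ so that $x_g$ equals a large constant $X'\ge X$. Then $x\asymp g$, and Theorem 1 gives $\langle d_R\rangle=O(1/g)$.

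Let $u,v$ be two midpoints of the whole gasket. Condition on all spins of $V_{g-1}$ being $+$, except that at $u$. This event has probability at least $c$.

Under this conditioning, the table and (A2) show that, with probability $1-O(1/X')$, the three children are faithful and both triangles at $v$ are aligned. By Proposition 1, the expected fraction of triangles contained in an irregular proper subcell is $O(1/X')$. The expected fraction of isolated sites tends to zero.

Let $E$ be the conditioning event together with the requirement that all neighbours of $v$ are $+$. For $X'$ and $g$ large, $\mu(E)\ge c$. By (R1) and Markov's inequality,

$$\mu\big(|C_v|\ge0.9N\mid E\big)\ge0.9.$$

Consider the event that $\mathbf a^v\in E$, and that the only move touching $V_{g-1}$ or a neighbour of $v$ flips $v$ alone. By (D2), it has probability at least $cx^{-2}$.

The other moves preserve equilibrium conditioned on those spins. So both $\mathbf a^v$ and $\mathbf b$ have conditional law $\mu(\cdot\mid E)$. With conditional probability at least $0.8$, both have a $+$ cluster of at least $0.9N$ sites.

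In $\mathbf a$, however, the $-$ spins at $u$ and $v$ separate one child from the other two. All its clusters then have at most $0.7N$ sites. By (3), $d_R\ge0.9\ln(9/7)>0.2$. Hence $\operatorname{Var}d_R\ge c/g^2$.

### D.2 The range $x\le g$

Take $k=\lfloor g/2\rfloor$, so that $k-k_*\ge g/5$ for large $g$. Let $\psi_v\in[0,2\ln N]$ be the summand in (3). Choose a $k$-cell containing $v$, and let $\Omega_j(v)$ be the union of the $k$-cells within $j$ adjacency steps of it.

By Proposition 3, both $A_v$ and $B_v$ lie in $\Omega_1(v)$ and are determined by the spins there, except with probability $Ce^{-cg}$.

Discard all moves that involve spins outside $\Omega_2(v)$. This can affect $\Omega_1(v)$ only through a time-ordered chain of $n=\lfloor c2^k\rfloor$ moves, with consecutive moves at bounded distance. Such a chain has probability at most $CN\,C^n/n!$. So, except with probability $Ce^{-cg}$, $\psi_v$ equals a function of the initial state and the moves in $\Omega_2(v)$.

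Suppose $\Omega_2(u)$ and $\Omega_2(v)$ are disjoint. By (1), $x_k-1\le Ce^{-cg}$. Their finitely many $V_k$-spins are thus within $Ce^{-cg}$, in total variation, of independent uniform spins. Given those spins, the cells are independent.

The number of moves in the two regions is binomial, with success probability $p\le C3^{k-g}$. A binomial law is within $p$ in total variation of the Poisson law with the same mean [14]. With a Poisson number of moves, the two regions receive independent moves.

It follows that $|\operatorname{Cov}(\psi_u,\psi_v)|\le Cg^2e^{-cg}$. Only a fraction $C3^{k-g}$ of the pairs have intersecting regions. Hence $\operatorname{Var}d_R\le CN^{-c}$.

### D.3 The range $x\ge16g$

Here $L=g$. Put $U=(Y(\mathbf a)+Y(\mathbf b))(\ln N)/N$ and $S=(d_R-U)_+$. By (2) and (B4),

$$\langle U^2\rangle\le Cg^2(x^{-4}+N^{-2}),\qquad\langle S\rangle\le C(x^{-2}+N^{-1})\ln g.$$

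Take $k=g-\lceil9\ln g\rceil$. From $d_R\le H(\alpha)+H(\beta)$ and the first bound of Proposition 2,

$$S\le C\ln g+C\big(\Xi_k(\mathbf a)+\Xi_k(\mathbf b)\big)/N.$$

Given $V_k$, the variable $\Xi_k$ is a sum of $3^{g-k}\ge g^9$ independent terms, each at most $3^kg^2$. By (A3) and Chebyshev's inequality, $S\le C\ln g$ except with probability $Cg^{-5}$. Since $S\le2\ln N$ always,

$$\langle d_R^2\rangle\le2\langle U^2\rangle+2\langle S^2\rangle\le C\big(x^{-2}\ln^2g+g^{-3}\big).$$

For $x\ge C'g\ln g$, with $C'$ and $g$ large, this is below the variance found in D.1. So is the bound of D.2. The variance is continuous in $T$, so its maximum is attained, and only where $g\le x\le C'g\ln g$. ∎
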